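\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\begin{document}

\title{Pinned charge order and filamentary metal in an exactly solvable
three-phase model of La$_{5/8-y}$Pr$_y$Ca$_{3/8}$MnO$_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The coexistence of charge-ordered (CO), ferromagnetic metallic (FM), and
charge-disordered insulating (I2) phases is studied in a model of a
coherent, mechanically constrained crystal. For isotropic elastic moduli,
the free energy is minimized exactly over all three-dimensional domain
patterns. Above a small threshold, the CO fraction obeys
$\theta_C=\min\{\theta_0-\eta\theta_F,\,1-\theta_F\}$, where $\theta_F$ is
the FM fraction and $\theta_0$ and $\eta$ are given explicitly. The
coefficient $\eta$ is of the order of the ratio of the two transformation
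strains, a few percent for illustrative parameters. The metal therefore
grows almost entirely from the I2 phase until that phase is used up. The
scenario inferred by Kiryukhin {\it et al.} from x-ray data thus acquires a
derivation, a quantitative form, and a range of validity. We also prove that
the optimal patterns are columnar, so that they conduct along one axis with
no percolation threshold. Finally, for a purely dilatational FM strain, we
obtain the minimal elastic energy in closed form at all volume fractions.
\end{abstract}

\maketitle

\section{Introduction}

At low temperatures, La$_{5/8-y}$Pr$_y$Ca$_{3/8}$MnO$_3$ breaks up into
sub-$\mu$m ferromagnetic metallic (FM) and charge-ordered (CO) domains
\cite{Uehara}. Its insulator-metal transition was first described as the
percolation of metal through a CO matrix. Kiryukhin {\it et al.} \cite{Kir}
found, however, that the CO superlattice peaks keep growing while the FM
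fraction rises to about 30\%. They inferred that the metal forms out of a
second insulating phase, which they named I2. They also observed a large
resistance drop in a crystal containing only 2.5\% of metal, and suggested
that lattice defects make this metal filamentary.

Optical spectra later gave independent evidence for a third phase
\cite{Lee}. Podzorov {\it et al.} \cite{Podzorov} identified it with the
paramagnetic parent phase, retained by the accommodation strain of the CO
domains. Mathur and Littlewood \cite{ML} argued that clamping produces
equilibrium coexistence, and that material which fails to charge order
becomes metallic. Elastic Landau models reproduce metal-insulator textures
numerically \cite{Ahn,McLeod}. To our knowledge, none of these works
determines how much of the metal is taken from each insulator. The answer
is evidently not universal: in a recent study of a similar crystal, the CO
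peak does weaken when the metal appears \cite{Liu}.

That a mechanical constraint leads to phase mixtures and lever rules is well
known \cite{Roytburd,Xue}. The difficulty is that the elastic energy depends
on the shapes of the domains. Its minimum over all shapes is known for two
phases with equal moduli \cite{Khach,Kohn}. For three phases there are
bounds, which are attained in special cases \cite{SW}, and results on
stress-free mixtures in two dimensions \cite{CM}.

In this paper, we adopt the physical picture of Refs.~\cite{Podzorov,ML} and
solve the resulting three-phase problem with no assumption about domain
shapes. We obtain the condition for the I2 phase to be present, its volume
fraction, and the share of the metal that is taken from the CO phase. This
share is small while I2 material remains, and jumps to unity when none is
left. With an error estimate, the result extends to anisotropic moduli.

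In addition, we show that every nearly optimal pattern is nearly uniform
along one crystal axis, and derive a lower bound on the conductivity along
that axis. Filaments or sheets of metal thus arise without defects. Finally,
we solve the problem at small CO fractions as well, when the metal differs
from the parent phase by a dilatation. All of these are results about a
model. We report no new measurements.

\section{Model}

We consider one orthorhombic twin domain, represented by a periodic cell of
unit volume. Averages over the cell are denoted by $\langle f\rangle$ or
$\bar f$, variances by $\Var f$, and Fourier coefficients by $\hat f_k$. A
{\it pattern} is any measurable division of the cell among the three phases.
The indicator functions of the CO and FM phases are $\chi_C$ and $\chi_F$.
The volume fractions are $\theta_C$, $\theta_F$, and
$\theta_I=1-\theta_C-\theta_F$.

Strains and free energies are measured from the I2 phase. The stress-free
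strain is $\ep(x)=\chi_C A+\chi_F B$, with
\begin{equation}
A={\rm diag}(a_1,a_2,a_3),\qquad B=b\one+\kappa A ,
\label{strains}
\end{equation}
where $a_1<a_2<a_3$ and $b\neq0$. The tensor $A$ describes the cooperative
Jahn-Teller distortion of the CO phase, of which we keep a single variant.
The parameter $b$ describes the volume change on entering the metal. A
negative $\kappa$ describes a metal that is less distorted than the parent
phase.

The lattice is coherent, and all phases have the same elastic energy density
$\frac12L(e,e)$ at elastic strain $e$. Unless stated otherwise, $L$ is
isotropic, with Young's modulus $E$, Poisson ratio $\nu$, and shear modulus
$\mu=E/[2(1+\nu)]$. We write $E'=E/(1-\nu^2)$. The free energy of a pattern
is
\begin{equation}
F=g_C\theta_C+g_F\theta_F+\tfrac12Q(\bar\ep,\bar\ep)+U .
\label{F}
\end{equation}
The bulk free energies $g_C$ and $g_F$ may depend in any way on temperature
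and magnetic field. The internal elastic energy $U$ is the minimum of
$\frac12\langle L(e,e)\rangle$ over periodic displacements $u$, with
$e={\rm sym}\nabla u-\ep+\bar\ep$. Interface energy is neglected.

The non-negative quadratic form $Q$ describes the resistance of the
surroundings, such as neighboring twins or grains, to the mean strain. Rigid
surroundings give $Q=L$. Some constraint is essential, since for $Q=0$ the
free energy is always minimized by a single phase.

Minimizing over $u$ mode by mode gives the standard expression
\cite{Khach,Kohn}
\begin{equation}
U=\tfrac12\sum_{k\ne0}S_n(\hat\ep_k),\qquad n=k/|k| ,
\label{U}
\end{equation}
where $S_n(\ep)$ is the minimum of $L(e,e)$ over strains of the form
$e=\ep-{\rm sym}(v\otimes n)$. The contributions of the real and imaginary
parts of $\hat\ep_k$ are added. For isotropic moduli, $S_n$ is the
plane-stress form
\begin{equation}
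S_n(\ep)=E'(\alpha^2+\alpha'^2+2\nu\alpha\alpha') ,
\label{S}
\end{equation}
where $\alpha$ and $\alpha'$ are the eigenvalues of $\ep$ restricted to the
plane normal to $n$.

For a diagonal strain with entries $\ep_1,\ep_2,\ep_3$, we define
\begin{equation}
p=\tfrac12(\ep_1+\ep_3)+\nu\ep_2,\qquad q=\tfrac12(\ep_3-\ep_1).
\end{equation}
We assume that the shear of the CO phase dominates, in the sense that
\begin{equation}
|p_A|<q_A,\qquad |p_A-p_B|<q_A-q_B .
\label{dom}
\end{equation}
This holds whenever $A$ nearly conserves volume and $B$ is small compared
with $A$.

\section{Results and Discussion}

We begin by writing the elastic energy as a sum of three non-negative terms.
The real and imaginary parts of each $\hat\ep_k$ have the form
$\ep=sA+t\one$. Put
\[
D=(a_3-a_2)(a_2-a_1)>0,\qquad \omega=\ep_1+\ep_3-n\cdot\ep n .
\]
The trace of the restricted strain is $\alpha+\alpha'=\ep_2+\omega$. The
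determinant of a symmetric matrix $X$ restricted to the plane normal to $n$
is $n\cdot({\rm cof}X)n$. Taking $X=\ep-\ep_2\one$ gives
$(\alpha-\ep_2)(\alpha'-\ep_2)=-Ds^2n_2^2$, and hence
$\alpha\alpha'=\ep_2\omega-Ds^2n_2^2$. Equation (\ref{S}) becomes
\[
S_n(\ep)=E\ep_2^2+E'(\omega+\nu\ep_2)^2+4\mu Ds^2n_2^2 .
\]
Here $\omega+\nu\ep_2=p+m(n)q$, with
\[
m(n)=\sum_i m_in_i^2,\qquad m_i=\frac{a_1+a_3-2a_i}{a_3-a_1}.
\]
Note that $m_1=1$, $m_3=-1$, and $|m(n)|\le1$.

Let $R$ be the operator that multiplies each Fourier mode by $m(n)$ and
removes the mean. From now on $p$, $q$, and $s=\chi_C+\kappa\chi_F$ denote
fields. Summing over modes, we obtain for every pattern
\begin{equation}
U=\tfrac12E\Var\ep_2+\tfrac12E'J+2\mu D\,N[s],
\label{id}
\end{equation}
where
\[
J=\Var(p+Rq),\qquad N[f]=\sum_{k\ne0}n_2^2|\hat f_k|^2 .
\]
The first term of Eq.~(\ref{id}) depends only on the volume fractions. The
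last term vanishes for patterns that do not depend on $x_2$, which we call
{\it columnar}.

We next show that $J$ can be made arbitrarily small at the same time. Let
$J_*(\theta)$ be the infimum of $J$ over columnar patterns with fractions
$\theta=(\theta_C,\theta_F)$. The usual layering construction \cite{Kohn}
gives, for $0\le f\le1$,
\begin{multline}
J_*\big(f\theta'+(1-f)\theta''\big)\le
fJ_*(\theta')+(1-f)J_*(\theta'')\\
+f(1-f)\big(|\Delta p|-|\Delta q|\big)_+^2 .
\label{lam}
\end{multline}
Here $\Delta p$ and $\Delta q$ are the differences of $\bar p$ and $\bar q$
between the two mixtures, and $x_+=\max(x,0)$.

To verify Eq.~(\ref{lam}), divide the cell into layers of fractions $f$ and
$1-f$, with a rational normal $n$ in the $(1,3)$ plane. Fill them with the
two patterns, scaled down by an integer factor $j$. For bounded $\psi$ and
square-integrable $g$ of zero mean, $R[\psi\,g(jx)]-\psi\,(Rg)(jx)$ tends to
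zero in mean square as $j\to\infty$. For single Fourier modes this follows
from the continuity of $m$, and the general case follows by approximation.
Averages of products of slow and fast functions factorize in the same limit.
Therefore $J$ tends to
\[
fJ'+(1-f)J''+f(1-f)[\Delta p+m(n)\Delta q]^2 .
\]
The available values of $m(n)$ are dense in $[-1,1]$, and optimizing over
them gives Eq.~(\ref{lam}). The fractions can be made exact by changing the
pattern on a columnar set of vanishing volume.

Pure phases have $J=0$. By Eqs.~(\ref{dom}) and (\ref{lam}), $J_*$ then
vanishes on the CO--I2 and CO--FM edges of the triangle of fractions. By
Eq.~(\ref{dom}), the CO vertex has the largest value of $p+q$. Consider a
point of the triangle with
\begin{equation}
\bar p+\bar q\ge\max(0,p_B+q_B).
\label{region}
\end{equation}
The line of constant $\bar p+\bar q$ through this point meets both edges,
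and $|\Delta p|=|\Delta q|$ along it. A second use of Eq.~(\ref{lam}) gives
$J_*=0$. In particular,
\begin{equation}
J_*=0\quad\text{for}\quad
\theta_C\ge\theta_*\equiv\frac{|p_B+q_B|}{p_A+q_A}.
\label{zero}
\end{equation}

We can now determine the CO fraction. Define
\begin{gather}
M(\ep,\ep')=Q(\ep,\ep')-E\ep_2\ep_2',\qquad K=M(A,A),\nonumber\\
\theta_0=-\frac{g_C+\frac12Ea_2^2}{K},\qquad \eta=\frac{M(A,B)}{K}.
\label{defs}
\end{gather}
We assume that the constraint is stiff enough to make $K>0$. The FM fraction
is at first treated as given, since it is measured directly and depends on
the sample history.

\medskip
{\bf Theorem 1.} {\it Fix $\theta_F$, and suppose that
\begin{equation}
\Theta\equiv\min\{\theta_0-\eta\theta_F,\ 1-\theta_F\}
\label{law}
\end{equation}
is at least $\theta_*$. Let a pattern with this $\theta_F$ have a free energy
that exceeds the infimum over all such patterns by $\delta$. Then
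\begin{equation}
\tfrac12K(\theta_C-\Theta)^2+\tfrac12E'J+2\mu DN[s]\le\delta .
\label{stab}
\end{equation}
In equilibrium, that is for $\delta\to0$, one has $\theta_C=\Theta$ and}
\begin{equation}
\theta_I=\big[1-\theta_0-(1-\eta)\theta_F\big]_+ .
\label{I2}
\end{equation}

{\it Proof.} We have
$\Var\ep_2=a_2^2\theta_C+B_{22}^2\theta_F-\bar\ep_2^{\,2}$. Inserting this in
Eqs.~(\ref{F}) and (\ref{id}) and completing the square gives
\begin{align}
F&=\Phi+\tfrac12E'J+2\mu DN[s],\nonumber\\
\Phi&=\tfrac12K(\theta_C-\theta_0+\eta\theta_F)^2\nonumber\\
&\quad+g'\theta_F+\tfrac12K'\theta_F^2-\tfrac12K\theta_0^2 ,
\label{Phi}
\end{align}
where $g'=g_F+\frac12EB_{22}^2+K\eta\theta_0$ and $K'=M(B,B)-\eta^2K$. On the
interval $0\le\theta_C\le1-\theta_F$, the function $\Phi$ is smallest at
$\Theta$, and
\[
\Phi(\theta_C)\ge\Phi(\Theta)+\tfrac12K(\theta_C-\Theta)^2 .
\]
By Eq.~(\ref{zero}), the infimum of $F$ equals $\Phi(\Theta)$. Subtracting it
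from $F$ gives Eq.~(\ref{stab}). $\square$
\medskip

Thus the I2 phase must be present whenever $\theta_0+(1-\eta)\theta_F<1$. In
that case, any state made of the CO and FM phases alone lies at least
$\frac12K\theta_I^2$ above the infimum, whatever the shapes of its domains.
Of each new volume of metal, a share $1-\eta$ is taken from the I2 phase and
a share $\eta$ from the CO phase.

If $\theta_F$ also equilibrates, its behavior is set by $K'$. For $K'>0$,
$\Phi$ is smallest at $\theta_F=-g'/K'$, $\theta_C=\theta_0-\eta\theta_F$.
Since $F\ge\Phi$ for all patterns, this point is the global equilibrium
whenever it lies inside the triangle and has $\theta_C>\theta_*$. Three
phases then coexist in an open region of the $(g_C,g_F)$ plane, rather than
at a triple point. For $K'<0$, the free energy is concave along the first
branch of Eq.~(\ref{law}), and the conversion of I2 into metal is
discontinuous.

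For rigid surroundings the coefficients are simple. We split a diagonal
strain as $\ep_2\,{\rm diag}(-\nu,1,-\nu)+{\rm diag}(p-q,0,p+q)$. The first
part produces a uniaxial stress along axis 2, so the two parts are orthogonal
with respect to $L$. It follows that
\[
M(\ep,\ep')=4\mu\Big(\frac{pp'}{1-2\nu}+qq'\Big).
\]
Both $K$ and $K'$ are positive, and
\begin{equation}
\eta=\kappa+\frac{(1+\nu)\,b\,p_A}{p_A^2+(1-2\nu)q_A^2}.
\end{equation}
Maximizing over $p_A$ gives
\begin{equation}
|\eta-\kappa|\le\frac{1+\nu}{\sqrt{1-2\nu}}\,\frac{|b|}{a_3-a_1}.
\end{equation}

To illustrate the magnitudes, we take $A={\rm diag}(-10,4,6)\times10^{-3}$,
$b=-4\times10^{-4}$, $\kappa=0$, and $\nu=0.3$. These strains are of the
order found at the CO and FM transitions of La$_{1-x}$Ca$_x$MnO$_3$
\cite{Radaelli}. They are not fitted to the crystals of Ref.~\cite{Kir}. They
give $\theta_*=0.07$, and $\eta=0.016$ for rigid surroundings. Softer
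surroundings that resist only changes of shape,
$Q(\ep,\ep)=\mu|{\rm dev}\,\ep|^2$, give $\eta=0.038$ and $K'<0$. With
$\mu=60$ GPa and 57 \AA$^3$ per Mn ion, the condition $\theta_0<1$ requires
$-g_C$ to be below about 6 meV per Mn in the first case and 3 meV in the
second.

For these values, the formation of 30\% of metal lowers $\theta_C$ by only
0.005 or 0.011, provided that $1-\theta_0\ge0.30(1-\eta)$. The two-phase
picture requires a decrease of 0.30. A slight increase of $\theta_0$ on
cooling, or a small negative $\kappa$, makes $\theta_C$ grow through the
transition. The model can therefore account for the diffraction result of
Ref.~\cite{Kir} with no change in the CO order parameter.

On the second branch of Eq.~(\ref{law}), the I2 phase is exhausted and the
metal replaces the CO phase volume for volume. This branch offers an
interpretation of the loss of charge order under x-ray irradiation at low
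temperatures \cite{Kir}. It would also describe the crystal of
Ref.~\cite{Liu} if $\theta_0$ is close to or above unity there. Since
$\theta_0$ has not been measured in either crystal, these comparisons are not
tests of the model.

The pinning of $\theta_C$ does not depend on isotropy or on the form
(\ref{strains}). Let $L$ be any positive definite elastic form, and let $A$
and $B$ be arbitrary. Let $n_0$ minimize $S_n(A)$, and suppose that
\begin{equation}
(S_n-S_{n_0})(sA+tB)\ge-\Lambda t^2
\label{Lambda}
\end{equation}
for all $n$, $s$, and $t$. In Eq.~(\ref{defs}) and in $\Phi$, replace the
form $E\ep_2^2$ by $S_{n_0}(\ep)$. Parseval's identity gives
$F\ge\Phi-\frac12\Lambda\theta_F(1-\theta_F)$, while parallel layers with
normals tending to $n_0$ give $F\to\Phi$. For $K>0$ and $\Theta\ge0$, the
proof of Theorem 1 then yields
\begin{equation}
K(\theta_C-\Theta)^2\le2\delta+\Lambda\theta_F(1-\theta_F).
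\label{aniso}
\end{equation}

Suppose further that the minima of $S_n(A)$ are nondegenerate and are related
by symmetries of $L$, $A$, and $B$. Let $\vartheta$ be the angle from $n$ to
the nearest minimum. The left side of Eq.~(\ref{Lambda}) is then at least
$c_1\vartheta^2s^2-c_2|B|\vartheta|st|-c_3|B|^2t^2$, with positive constants
that depend on $L$ and $A$. Completing the square gives $\Lambda=O(|B|^2)$.
While I2 material remains, the equilibrium $\theta_C$ therefore still differs
from $\theta_0$ only by $O(|B|)$.

We now return to isotropic moduli and consider the shape of the metal. Let
the local conductivity $\sigma(x)$ equal $\sigma_F$ in the metal and be at
least $\sigma_I$ elsewhere, with $\sigma_F>\sigma_I>0$. The effective
conductivity along axis 2 is
$\Sigma=\min_\phi\langle\sigma|e_2+\nabla\phi|^2\rangle$, where $e_2$ is the
unit vector along that axis and $\phi$ is periodic. We write
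$\gamma=(1+\nu)b$.

\medskip
{\bf Theorem 2.} {\it Under the conditions of Theorem 1, with $\theta_F>0$,
\begin{equation}
N[\chi_F]\le\frac{\delta}{\delta_0},\qquad
\frac1{\delta_0}=\frac{2}{\gamma^2}
\Big(\frac1{E'}+\frac{q_A^2}{\mu D}\Big),
\label{col}
\end{equation}
and
\begin{equation}
\Sigma\ge\sigma_I+\theta_F^2
\Big[\frac{\theta_F}{\sigma_F-\sigma_I}
+\frac{\delta}{\delta_0\sigma_I}\Big]^{-1}.
\label{cond}
\end{equation}
As $\delta\to0$, the right side tends to
$\theta_F\sigma_F+(1-\theta_F)\sigma_I$, however small $\theta_F$ is.}

\medskip
{\it Proof.} The nonzero Fourier modes of $p+Rq$ are
$\gamma\hat\chi_F+(p_A+mq_A)\hat s$, and $|p_A+mq_A|\le2q_A$. Since
$n_2^2\le1$, the triangle inequality gives
\[
|\gamma|\sqrt{N[\chi_F]}\le\sqrt J+2q_A\sqrt{N[s]} .
\]
Equation (\ref{col}) follows from Eq.~(\ref{stab}) and the Cauchy-Schwarz
inequality.

The remaining step is a bound of the Hashin-Shtrikman type \cite{Willis}. For
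the minimizing $\phi$, put $X^2=\langle\chi_F(1+\partial_2\phi)^2\rangle$ and
$W^2=\langle|\nabla\phi|^2\rangle$. Then
\[
\Sigma-\sigma_I\ge(\sigma_F-\sigma_I)X^2+\sigma_IW^2 .
\]
Also,
\begin{align*}
\theta_F&=\langle\chi_F(1+\partial_2\phi)\rangle
-\langle\chi_F\partial_2\phi\rangle\\
&\le\sqrt{\theta_F}\,X+\sqrt{N[\chi_F]}\,W ,
\end{align*}
where the second average was estimated in Fourier space. Squaring and using
the Cauchy-Schwarz inequality once more gives Eq.~(\ref{cond}). $\square$
\medskip

Elasticity alone thus draws the metal out along the axis of the intermediate
CO strain, and the ideal patterns have no percolation threshold. This
provides a mechanism for conduction at FM fractions as low as the 9\% and
2.5\% reported in Ref.~\cite{Kir}. It does not fix the threshold of a real
crystal. For the parameters above, $\delta_0$ is only about 1 $\mu$eV per Mn,
so that interface energy and pinning can interrupt the columns. Their
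direction also changes from one twin to another.

Finally, we remove the restriction $\theta_C\ge\theta_*$ in the case
$\kappa=0$. We subtract $\gamma/2$ from $p$, which leaves $J$ unchanged, and
put $h=|\gamma|/2$. The I2 and FM phases are then the points
$(p,q)=(\pm h,0)$, and $q=q_A\chi_C$. Equation (\ref{dom}) implies that
$h<q_A$, and that the region $|\bar p|+\bar q\le h$, $\bar q\ge0$, lies
within the triangle of fractions.

\medskip
{\bf Theorem 3.} {\it For $\kappa=0$ and any volume fractions,
\[
\inf U=\tfrac12E\Var\ep_2+\tfrac12E'V .
\]
Here $V=0$ if $|\bar p|+\bar q\ge h$, and otherwise
\begin{equation}
V=h^2r\big[(1-r)(1-z)^2+1-z^2+2z\ln z\big],
\label{V}
\end{equation}
with $r=1-|\bar p|/h$ and $z=\bar q/(rh)$.}

\medskip
{\it Proof.} By Eq.~(\ref{id}), it suffices to show that $J_*\le V$ and that
$J\ge V$ for all patterns. The case $\bar p+\bar q\ge h$ is
Eq.~(\ref{region}). The case $\bar q-\bar p\ge h$ is treated in the same way,
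with lines of constant $\bar q-\bar p$. For $\bar q=0$, every pattern has
$J=h^2-\bar p^{\,2}=V$. There remains $0<z<1$. With $\lambda_1=zh$,
Eq.~(\ref{V}) reads
\begin{equation}
V=r(1-r)(h-\lambda_1)^2+
\bar q\int_{\lambda_1}^{h}\frac{(h-\lambda)^2}{\lambda^2}\,d\lambda .
\label{Vint}
\end{equation}

For the upper bound we use a staircase of layers, a device known from other
problems \cite{stair}. Let $J_0(\lambda)$ be the value of $J_*$ at
$(\bar p,\bar q)=(0,\lambda)$, so that $J_0(h)=0$. From the mixture
$(0,\lambda)$, split off a small volume $\xi$ of the phase $(h,0)$ and then
the same volume of $(-h,0)$. What remains is $(0,\lambda')$, with
$\lambda'=\lambda/(1-2\xi)$. Two uses of Eq.~(\ref{lam}) give
\[
J_0(\lambda)\le(1-2\xi)J_0(\lambda')+2\xi(h-\lambda)^2+O(\xi^2),
\]
or
\[
\frac{J_0(\lambda)}{\lambda}\le\frac{J_0(\lambda')}{\lambda'}
+\frac{(h-\lambda)^2}{\lambda^2}(\lambda'-\lambda)+O(\xi^2).
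\]
We sum over the $O(1/\xi)$ steps from $\lambda_1$ to $h$ and let $\xi\to0$.
This bounds $J_0(\lambda_1)/\lambda_1$ by the integral in Eq.~(\ref{Vint}).
The point $(\bar p,\bar q)$ is a mixture of a volume $r$ of $(0,\lambda_1)$
with a volume $1-r$ of one of the phases $(\pm h,0)$. Since
$r\lambda_1=\bar q$, a last use of Eq.~(\ref{lam}) gives $J_*\le V$.

For the lower bound, take any pattern and put $Y=Rq+c$, where
$c=-(1-r)\lambda_1\,{\rm sgn}\,\bar p$. Then $|c|=\lambda_1-\bar q$ and
\begin{equation}
J=\langle(p+Y)^2\rangle-(1-r)^2(h-\lambda_1)^2 .
\label{JY}
\end{equation}
Outside the CO phase, $(p+Y)^2\ge(h-|Y|)^2$. We must therefore show that a
small amount of CO material cannot make $|Y|$ large over most of the cell. We
use the obstacle decomposition that was recently applied to weak-type
estimates for Riesz transforms \cite{OSS,BS}.

Fix $\lambda$ with $\bar q<\lambda\le h$. Let $v$ minimize
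\[
\big\langle\tfrac12|\nabla v|^2+(\lambda-q)v\big\rangle
\]
over periodic functions $v\ge0$. A minimizer exists because $\lambda>\bar q$
makes the functional coercive. Since $q$ is bounded, the regularity theory of
the obstacle problem \cite{KS} gives the following facts. The second
derivatives of $v$ are square integrable. The function $\rho=q+\nabla^2v$
satisfies $\rho\le\lambda$, with equality where $v>0$. On the set
$G=\{v=0\}$, all second derivatives of $v$ vanish almost everywhere.

On $G$, then, $q=\rho\le\lambda<q_A$, so that $q=\rho=0$. Thus $G$ contains
no CO material. Since $\bar\rho=\bar q$, its volume is $1-\bar q/\lambda$.
Moreover, $R\rho-Rq=\sum_im_i\partial_i^2v$ vanishes on $G$. Using
$|m|\le1$, we find
\begin{equation}
\int_GY^2\le\langle(R\rho+c)^2\rangle\le\Var\rho+c^2
=\lambda\bar q-\bar q^{\,2}+c^2 .
\label{key}
\end{equation}

Let $Y_*(\tau)$, $0<\tau<1-\theta_C$, be the increasing rearrangement of
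$|Y|$ on the complement of the CO phase. Put $\tau_1=1-r$ and
$\tau_2=1-\bar q/h<1-\theta_C$, and define
\[
Z(\tau)=\max\Big\{\lambda_1,\frac{\bar q}{1-\tau}\Big\},\qquad
H(\tau)=\int_0^\tau(Z^2-Y_*^2).
\]
For $\tau=1-\bar q/\lambda$ with $\lambda_1\le\lambda\le h$, the integral
$\int_0^\tau Z^2$ equals the right side of Eq.~(\ref{key}), while
$\int_0^\tau Y_*^2\le\int_GY^2$. Hence $H\ge0$ on $(\tau_1,\tau_2]$.

We now use the identity
\begin{multline*}
(h-Y_*)^2=(h-Z)^2+\Big(\frac hZ-1\Big)(Z^2-Y_*^2)\\
+\frac hZ(Y_*-Z)^2 .
\end{multline*}
The weight $h/Z-1$ is constant up to $\tau_1$ and then falls linearly to zero
at $\tau_2$. Integrating by parts, we find that the integral of the second
term over $(0,\tau_2)$ is $(h/\bar q)\int_{\tau_1}^{\tau_2}H\ge0$. The third
term is non-negative as well. Therefore
\begin{align*}
\langle(p+Y)^2\rangle&\ge\int_0^{\tau_2}(h-Z)^2\,d\tau\\
&=(1-r)(h-\lambda_1)^2+
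\bar q\int_{\lambda_1}^{h}\frac{(h-\lambda)^2}{\lambda^2}\,d\lambda .
\end{align*}
With Eq.~(\ref{JY}), this gives $J\ge V$. $\square$
\medskip

For $\kappa=0$, the whole phase diagram thus follows from minimizing the
explicit function $\Phi+\frac12E'V$ of two variables. The logarithm in
Eq.~(\ref{V}) has a direct consequence. At fixed $0<\theta_F<1$, a small
amount of the CO phase changes the minimal free energy by
\[
-E'hq_A\,\theta_C\ln(1/\theta_C)+O(\theta_C).
\]
This is negative for small enough $\theta_C$, whatever the value of $g_C$. In
the absence of interface energy, a coherent mixture of the FM and I2 phases
is therefore always unstable against the formation of some CO material.

\section{Conclusions}

We have solved a model in which the CO, FM, and I2 phases share one
constrained lattice. The large strain of the CO phase halts its growth at a
fraction $\theta_0$. The metal, whose strain is small, shifts this fraction
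only by $-\eta\theta_F$, and so grows from the remaining parent phase. The
three-phase scenario of Ref.~\cite{Kir} is the equilibrium state when
$\theta_*\le\theta_0-\eta\theta_F<1-\theta_F$. The older two-phase picture
takes over once the second inequality fails. The same elastic energy makes
the metal columnar.

These results can be tested within a single twin domain. At fixed
temperature, $\theta_C$ plotted against $\theta_F$ should change slope from
$-\eta$ to $-1$ where the I2 phase disappears. The domains should be
elongated, and the conductivity enhanced, along the axis of the intermediate
CO strain. Since the periodic displacement in a columnar pattern does not
depend on $x_2$, the three phases should also have a common lattice spacing
along that axis.

The model omits interface energy, quenched disorder, multiple CO variants,
and kinetic arrest, and it takes $Q$ as an input. It therefore does not
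predict domain sizes or hysteresis. Nor does it contain the interfacial
charge-disordered material, growing on cooling, that was proposed in
Ref.~\cite{Lee}. Whether a given crystal lies in the three-phase region must
be decided by measuring its transformation strains and phase fractions.

\end{document}
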